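\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[Rational points and nearby cycles]{Coniveau, nearby cycles and rational points over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

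\begin{abstract}
Esnault and Xu proved that a smooth projective variety over a local field, with $\ell$-adic cohomology of coniveau $\ge 1$ in positive degrees, has a point over the residue field on each of its models. We give a short proof. A model without such a point forces the Lefschetz number of a Frobenius lift on the generic fibre to vanish, whereas coniveau makes this number congruent to $1$. Their congruence, on a scheme lying over the model, follows by an elementary construction. We also simplify their example of a normal model on which the congruence fails.
\end{abstract}
\maketitle

\section{Introduction}

Fix a local field $K$, with ring of integers $R$ and residue field $k=\F_q$ of characteristic $p$. By a {\it model} of a projective $K$-variety $X$ we mean an integral scheme $\sX$, projective and flat over $R$, with generic fibre $X$. A bar denotes base change to an algebraic closure, and cohomology is \'etale with coefficients in $\Q_\ell$, $\ell\ne p$. The group $H^i(\bar X)$ is {\it supported in codimension $\ge 1$} if each of its classes dies on the complement of a divisor of $X$. Since the group has finite dimension, this amounts to the surjectivity of
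$$H^i_{\bar D}(\bar X)\to H^i(\bar X)$$
for a single divisor $D\subset X$. Our aim is a simple proof of the following theorem of Esnault and Xu \cite[Theorem~1.1]{EX}.

\begin{thm}\label{thm1.1}
Let $X/K$ be smooth, projective and absolutely irreducible, with $H^i(\bar X)$ supported in codimension $\ge 1$ for every $i\ge 1$. Then each model $\sX$ of $X$ has a $k$-rational point, and admits a projective surjective $R$-morphism $\sigma:\sY\to\sX$ with
$$|\sY(k)|\equiv 1 \bmod q.$$
Moreover, $\sY$ can be chosen to be a model of $X$, and $\sigma$ to be an isomorphism outside one closed point of $\sX$.
\end{thm}

The last assertion is not in \cite{EX}, where $\sigma$ is a purely inseparable alteration. Before \cite{EX}, Esnault had proved the congruence for $\sX$ itself when $\sX$ is regular \cite{Ept}, and the existence of $\sigma$ when $K$ has characteristic $0$ \cite{Ereg}. Under a hypothesis on $0$-cycles, points on singular degenerations had been found by Fakhruddin and Rajan \cite{FR}. In general one cannot take $\sY=\sX$. This is shown in \cite[Theorem~1.2]{EX} for $\P^2$ over a suitable unramified extension of $\Q_p$ or $\F_p((t))$. We reprove it with no extension of the field.

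\begin{thm}\label{thm1.2}
Over every local field $K$, the plane $\P^2$ has a normal model $\sX$ with $|\sX(k)|\equiv 2 \bmod q$.
\end{thm}

The proofs in \cite{Ereg} and \cite{EX} obtain the rational point from the congruence. They replace $\sX$ by a finite quotient of a regular scheme, using de Jong's equivariant alterations \cite{deJ}. They then compare the cohomology of its two fibres, using Gabber's purity theorem \cite{Fu} and, in \cite{EX}, an analysis of the Leray spectral sequence. We argue in the opposite order and stay on the given model. We count the points of $\sX(k)$, each weighted by the trace of a Frobenius lift on its nearby cycles. However singular $\sX$ is, the total is the Lefschetz number of the generic fibre, which coniveau forces to be nonzero. So the sum is not empty, and the weights never have to be computed. The scheme $\sY$ is then obtained by blowing up one rational point and pinching.

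Thus equivariant alterations, absolute purity and the comparison of the two fibres all drop out. The one arithmetic input we keep from \cite{EX} is the Deligne--Esnault theorem that Frobenius eigenvalues on smooth $K$-varieties are algebraic integers. Its known proofs involve alterations, but its statement mentions no model and no coniveau condition.

The tools are not new. The passage from coniveau to divisibility of eigenvalues is due to Deligne, Katz and Esnault (\cite[XXI]{SGA7}, \cite{Ept}). The trace formula for nearby cycles is classical; see \cite[Section~3]{HN} for the semisimple version, which goes back to Rapoport. Nicaise and Sebag \cite{NS} used it to relate traces of monodromy to rational points when the residue field is algebraically closed. Pinching is studied in \cite{Fe}. What is new here, as far as we know, is the observation that these tools apply directly to an arbitrary model and prove Theorem~\ref{thm1.1}.

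Section~\ref{sec2} contains the whole proof of Theorem~\ref{thm1.1}, and Section~\ref{sec3} that of Theorem~\ref{thm1.2}. In Section~\ref{sec4}, which is not needed for either, we recover the congruence for the particular scheme $\sY$ used in \cite{EX}.

\section{Proof of Theorem \ref{thm1.1}}\label{sec2}

Let $G={\rm Aut}(\bar K/K)$ be the absolute Galois group of $K$, and fix a lift $\Phi\in G$ of the geometric Frobenius $F\in\Gal(\bar k/k)$. Write $\bar\Z$ for the ring of algebraic integers. We call a finite dimensional $\Q_\ell$-vector space with an action of $\Phi$ {\it integral} if the eigenvalues lie in $\bar\Z$, and {\it divisible} if they lie in $q\bar\Z$. Both properties pass to subquotients and extensions. If $M$ is integral and $c\ge 1$, then $M(-c)$ is divisible. We use three published results.

\begin{itemize}
\item[(A)] {\it Trace formula} \cite[Rapport, 3.2]{SGA45}. For a constructible $\Q_\ell$-sheaf $\sF$ on a proper $k$-scheme $A$,
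$$\sum_a(-1)^a\Tr\big(F\,|\,H^a(\bar A,\sF)\big)=\sum_{x\in A(k)}\Tr(F\,|\,\sF_{\bar x}).$$
\item[(B)] {\it Nearby cycles} (\cite[XIII, 2.1]{SGA7}, \cite[Th.~finitude, 3.2]{SGA45}). Let $\sX$ be a proper $R$-scheme with generic fibre $X$ and special fibre $A$. The sheaves $\Psi^b=R^b\Psi\Q_\ell$ on $\bar A$ are constructible, and zero for almost all $b$. They carry a continuous action of $G$ compatible with its action on $\bar A$, and there is a $G$-equivariant spectral sequence
$$H^a(\bar A,\Psi^b)\Longrightarrow H^{a+b}(\bar X).$$
\item[(C)] {\it Integrality} (\cite[Corollary~0.3]{DE}; see also \cite[Section~2]{Zh}). If $S$ is a smooth quasi-projective $K$-scheme, then $H^i(\bar S)$ is integral for all $i$.
\end{itemize}

Put
$$L(X)=\sum_i(-1)^i\Tr\big(\Phi\,|\,H^i(\bar X)\big).$$

\begin{claim}\label{claim2.1}
If $\sX$ is a proper $R$-scheme with generic fibre $X$, and $\sX(k)=\emptyset$, then $L(X)=0$.
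\end{claim}

\begin{proof}
As $\Gal(\bar k/k)$ is the free profinite group on $F$, the assignment $F\mapsto\Phi$ extends to a continuous section of $G\to\Gal(\bar k/k)$. Restrict the action on $\Psi^b$ along this section. By Galois descent \cite[XIII, 1.1.3]{SGA7}, $\Psi^b$ then comes from a constructible sheaf on $A$, and $F$ acts on its cohomology and its stalks as $\Phi$ does. So (B) and (A) give
$$L(X)=\sum_{a,b}(-1)^{a+b}\Tr\big(\Phi\,|\,H^a(\bar A,\Psi^b)\big)
=\sum_{x\in\sX(k)}\ \sum_b(-1)^b\Tr(\Phi\,|\,\Psi^b_{\bar x}).$$
The last sum is empty.
\end{proof}

The next claim is known (\cite[Theorem~1.5]{Ept}, \cite{DE}). We include its deduction from (C).

\begin{claim}\label{claim2.2}
If $X/K$ is smooth and projective, and $D\subset X$ is closed and nowhere dense, then $H^i_{\bar D}(\bar X)$ is divisible for all $i$.
\end{claim}

\begin{proof}
Over the perfect closure of $K$, generic smoothness gives a chain of closed subsets $D=D_0\supset\dots\supset D_n=\emptyset$ whose reduced strata $S_j=D_j\setminus D_{j+1}$ are smooth and connected. These strata are defined over a finite purely inseparable extension of $K$. Passing to it changes none of $\bar X$, $k$ and $G$, so we may assume that they are defined over $K$. Let $c_j\ge 1$ be the codimension of $S_j$ in $X$. Localization and the Gysin isomorphism for smooth pairs over a field \cite[VI, \S\S5--6]{Milne} give $G$-equivariant exact sequences
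\begin{equation}\label{2.1}
H^i_{\bar D_{j+1}}(\bar X)\to H^i_{\bar D_j}(\bar X)\to H^{i-2c_j}(\bar S_j)(-c_j).
\end{equation}
The right hand term is divisible by (C). The claim follows by descending induction on $j$.
\end{proof}

Now let $X$ and $\sX$ be as in Theorem~\ref{thm1.1}. We have $H^0(\bar X)=\Q_\ell$. For $i\ge 1$, the group $H^i(\bar X)$ is a quotient of some $H^i_{\bar D}(\bar X)$, hence is divisible. Therefore $L(X)\in 1+q\bar\Z$. Since $1/q$ is not an algebraic integer, $L(X)\ne 0$. By Claim~\ref{claim2.1}, {\it there is a point $x\in\sX(k)$}.

It remains to produce $\sY$. For the statement as formulated in \cite{EX}, the disjoint union of $\sX$ and a suitable number of copies of $x$ would already do. We show that a model does too. If $\dim X=0$, then $\sX=\Spec R$ and we take $\sY=\sX$. Otherwise the following claim applies.

\begin{claim}\label{claim2.3}
Let $\sX$ be a model of a projective variety $X$ of dimension $\ge 1$, and let $x\in\sX(k)$. Then there are a model $\sY$ of $X$ with $|\sY(k)|\equiv 1\bmod q$, and a projective surjective $R$-morphism $\sigma:\sY\to\sX$ which is an isomorphism outside $x$.
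\end{claim}

\begin{proof}
Let $\sX'\to\sX$ be the blow-up of $x$, and choose $r\ge 1$ with $|\sX'(k)|+r\equiv 1\bmod q$. The fibre over $x$ has dimension $\dim\sO_{\sX,x}-1=\dim X\ge 1$. It thus has infinitely many closed points, of which only finitely many are $k$-rational. Choose $r$ distinct non-rational ones $y_1,\dots,y_r$. Let $\sY$ be the topological space of $\sX'$, endowed with the subsheaf of $\sO_{\sX'}$ of functions whose values at the $y_j$ lie in $k$.

Let $\Spec B\subset\sX'$ be an affine open containing exactly one $y_j$, with ideal $\mathfrak m$. On it, $\sY$ is the spectrum of the subring $R+\mathfrak m\subset B$. As $B/\mathfrak m$ is finite, $B$ is a finite module over this subring, which is therefore of finite type over $R$ by the Artin--Tate lemma. So $\sY$ is an integral flat $R$-scheme of finite type, and $\sX'\to\sY$ is a finite homeomorphism which is an isomorphism away from the $y_j$. In particular $\sY$ is proper over $R$. A hypersurface section of $\sX'$ missing the $y_j$ defines a Cartier divisor on $\sY$, which is ample because its pull-back to $\sX'$ is \cite[2.6.2]{EGA}. Hence $\sY$ is a model of $X$.

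Functions coming from $\sX$ take their values at the $y_j$ in $k(x)=k$. So $\sX'\to\sX$ factors through a morphism $\sigma:\sY\to\sX$, which is projective, surjective, and an isomorphism outside $x$. The points $y_j$ have become rational, and no other residue field has changed. Thus $|\sY(k)|=|\sX'(k)|+r\equiv 1\bmod q$.
\end{proof}

Theorem~\ref{thm1.1} is proved.

\section{Construction of examples}\label{sec3}

We prove Theorem~\ref{thm1.2}. The blow-up and the line bundle below are those of \cite[Section~3]{EX}, whose authors credit a construction of Koll\'ar. We replace their elliptic curve by a triangle. We also observe that the line bundle is generated by its sections, which makes the contraction theorems of Artin and Keel unnecessary.

Let $\pi$ be a uniformizer of $R$, choose $d\ge 4$ prime to $p$, and put
$$f=xyz,\qquad g=x^d+y^d+z^d.$$
The triangle $E=\{f=0\}\subset\P^2_k$ has $3q$ rational points. The finite subscheme $\Sigma=\{\pi=f=g=0\}$ of $\P^2_R$ avoids the vertices of $E$, and is reduced because $p\nmid d$. Let $b:\sW\to\P^2_R$ be its blow-up, with exceptional divisor $P$. The scheme $\sW$ is regular. Each rational point of $\Sigma$ is replaced by a copy of $\P^2_k$, so $|\sW(k)|\equiv 1\bmod q$. Since $\Sigma$ is a Cartier divisor on $E$, we may identify $E$ with its strict transform.

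The ideal of $\Sigma$ is generated by forms of degree $\le d$. Hence $\sM=b^*\sO(d)(-P)$ is generated by its global sections. Let
$$\sW\xrightarrow{\ a\ }\sX\to\P^N_R$$
be the Stein factorization of the morphism they define. Then $\sX$ is integral, normal and projective over $R$, and $a$ has geometrically connected fibres. On the generic fibre $\sM$ is the very ample sheaf $\sO(d)$, so $\sX$ is a normal model of $\P^2_K$.

\begin{claim}\label{claim3.1}
An integral curve $C\subset\sW\otimes\bar k$ is contracted by $a$ if and only if it lies in $\bar E$.
\end{claim}

\begin{proof}
The curve is contracted exactly when $\deg\sM|_C=0$. The bundle $\sM|_E=\sO_E(d)(-\Sigma)$ is trivialized by $g$, so the curves in $\bar E$ are contracted. If $C\subset\bar P$, then $\deg\sM|_C>0$, since $\sO(-P)$ is $b$-ample. In the remaining case $b(C)$ is a curve not contained in the triangle. Then $f$ gives a section of $b^*\sO(3)(-P)$ which is not identically zero on $C$, whence
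$$\deg\sM|_C\ge(d-3)\deg b^*\sO(1)|_C>0.\qedhere$$
\end{proof}

So $E$ is the support of the fibre of $a$ over one rational point. The fibre over any other rational point is finite and geometrically connected, hence contains exactly one rational point. We obtain
$$|\sX(k)|=|\sW(k)|-3q+1\equiv 2\bmod q,$$
which proves Theorem~\ref{thm1.2}.

\section{Quotient singularities}\label{sec4}

The proof in \cite{EX} shows that the congruence holds on the quotient scheme furnished by \cite[Corollary~5.15]{deJ}. This is not part of the statement of the theorem, but it too has a short proof. The ingredients here are those of \cite{Ereg} and \cite{EX}. The saving comes from removing the special fibre and a horizontal divisor at the same time, so that one localization sequence suffices.

\begin{rmk}\label{rmk4.1}
Let $X$ be as in Theorem~\ref{thm1.1}. Let $\sY=\sZ/\Gamma$ be the quotient of a regular, flat, projective $R$-scheme by a finite group of $R$-automorphisms. Assume that $\sY$ is integral, and that its function field is a finite purely inseparable extension of $K(X)$. Then $|\sY(k)|\equiv 1\bmod q$.
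\end{rmk}

\begin{proof}
A superscript $u$ denotes base change to the strict henselization of $R$, and $I\subset G$ is the inertia group. We need three further facts. First, $H^i(\bar S)$ is integral for $S$ smooth over $k$ \cite[XXI, 5.5.3]{SGA7}. Second, by Gabber's theorem \cite[Theorem~2.1.1]{Fu}, the Gysin isomorphism holds for closed immersions of regular noetherian schemes on which $\ell$ is invertible. Third, for $S$ of finite type over $K$, the Hochschild--Serre spectral sequence gives exact sequences
\begin{equation}\label{4.1}
0\to H^{i-1}(\bar S)_I(-1)\to H^i(S^u)\to H^i(\bar S)^I\to 0.
\end{equation}

Choose a dense open $V\subset\sY\otimes K$ which is finite, surjective and radicial over a dense open $U\subset X$. Then $H^i(\bar V)=H^i(\bar U)$. This group is $\Q_\ell$ for $i=0$. For $i\ge 1$ it is divisible, by Claim~\ref{claim2.2} and the exact sequence
$$H^i(\bar X)\to H^i(\bar U)\to H^{i+1}_{\bar X\setminus\bar U}(\bar X).$$
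By \eqref{4.1}, $H^i(V^u)$ is also divisible for $i\ge 1$.

Put $T=\sY\setminus V$, and let $T'\subset\sZ$ be its inverse image, which is nowhere dense. By noetherian induction, stratify $T'$ by regular connected schemes $S$ of two kinds: either $S$ is smooth over $k$, or $S$ is a $K$-scheme whose reduced base change to some finite purely inseparable extension is smooth. In both cases $H^*(S^u)$ is integral, in the second by (C) and \eqref{4.1}. The induction \eqref{2.1}, now with Gabber's theorem, shows that $H^i_{T'^u}(\sZ^u)$ is divisible for all $i$. So is its subspace of $\Gamma$-invariants, which is $H^i_{T^u}(\sY^u)$.

It follows from the exact sequence
$$H^i_{T^u}(\sY^u)\to H^i(\sY^u)\to H^i(V^u)$$
that $H^i(\sY^u)$ is divisible for $i\ge 1$. Also $H^0(\sY^u)=\Q_\ell$, since $V^u$ is connected and dense in $\sY^u$. By proper base change $H^i(\sY^u)=H^i(\sY\otimes\bar k)$, and (A) gives
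$$|\sY(k)|\in\Z\cap(1+q\bar\Z)=1+q\Z.\qedhere$$
\end{proof}

\end{document}
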